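\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\vspace{0.3cm}\noindent{\sc Proof:} \ignorespaces}%
{\nolinebreak\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\vspace{0.3cm}\noindent\underline{\bf #1}\par\nopagebreak\vspace{0.2cm}}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S^n}
\newcommand{\bnull}{{\bf 0}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bp}{{\bf p}}
\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}

\title{A short proof of the PDE characterization of\\ a contraction metric for a periodic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

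\begin{abstract}
Giesl proved that, on the basin of attraction of an exponentially stable periodic orbit, a certain linear matrix-valued PDE has exactly one normalized solution. This solution is given by an integral along trajectories, is as smooth as the Jacobian of the vector field, and is a contraction metric.

We give a short, self-contained proof under the same hypotheses. If the flow is followed for a time that depends affinely on the initial point, one obtains a contraction of a ball around a point of the orbit. The integral is a sum of pullbacks under the iterates of this contraction, and existence, smoothness and uniqueness all follow from this one map.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\Omega$ be a periodic orbit of the autonomous differential equation
$$\dot\bx=\bff(\bx),\qquad \bx\in\R^n.$$
One way to certify that $\Omega$ attracts a given region is to find a contraction metric there, that is, a Riemannian metric in which displacements transversal to the flow shrink. The defining inequality is checked point by point, and $\Omega$ does not appear in it.

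Criteria of this kind go back to Borg \cite{borg} and Stenstr\"om \cite{stenstroem}; see \cite{manchester} for a formulation by matrix inequalities and \cite{review} for a survey. That an exponentially stable periodic orbit always admits a contraction metric was shown in \cite{giesl04,global}, and \cite{andrieu} contains related results for invariant manifolds.

Following his work on equilibria \cite{equilibrium}, Giesl \cite[Theorems 3.1 and 4.2]{source} singled out one such metric as the unique normalized solution of a linear first-order PDE. This characterization underlies the numerical method in \cite{collocation}. The only proof that we know of is the original one. It estimates the first variation equation on $\Omega$ in Floquet normal form. It then transfers the estimates to nearby trajectories by two Gronwall arguments, using a projection onto $\Omega$ and a synchronization of time constructed in \cite{global}. Smoothness requires further estimates for the derivatives of a second linear system.

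The purpose of this paper is to prove the same two theorems without these tools. The integrand in Giesl's formula annihilates $\bff$. On the other hand, letting the flow time depend on the initial point changes the Jacobian of the flow only in the direction of $\bff$. We are therefore free to choose that time, and an affine choice turns the flow into a contraction $R$ of a ball in $\R^n$. The only estimate that remains is the chain rule computation in Lemma \ref{series}.

Several ingredients are borrowed. The formula for the solution, the identity \eqref{Lff} and the argument for positive definiteness are from \cite{source}. So is the use of conserved quadratic forms for uniqueness; the underlying equation \eqref{modified} appears there and in Leonov's work on Zhukovskii stability \cite{leonov}. The map $R$ is a Poincar\'e map whose return time has been replaced by its linearization. A reduction to a return map is also used, with isochrons as sections, by Kvalheim and Revzen \cite{kvalheim} for Koopman eigenfunctions. Lemma \ref{series} is an elementary instance of the fibre contraction idea of Hirsch and Pugh \cite{hirschpugh}, and we prove it directly.

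The paper is arranged as follows. Section \ref{suf} introduces the PDE and recalls why its positive definite solutions are contraction metrics. Existence is proved in Section \ref{ex} and uniqueness in Section \ref{uni}. Section \ref{con} contains some closing remarks.

\section{Sufficiency}
\label{suf}

Throughout, $\bff\in C^\sigma(\R^n,\R^n)$ with $\sigma\ge2$. We write $\Sym$ for the real symmetric $n\times n$ matrices and $\|\cdot\|$ for the Euclidean norm and the norms it induces on linear and multilinear maps.

The flow $S_t\bx$ of $\dot\bx=\bff(\bx)$ is $C^\sigma$ in $(t,\bx)$ on its open domain \cite[Chapter V]{hartman}. Its Jacobian $\Phi(t,\bx)=D_\bx S_t\bx$, denoted by $\Phi(t,0;\bx)$ in \cite{source}, is therefore $C^{\sigma-1}$. It solves $\dot\Phi=D\bff(S_t\bx)\Phi$ with $\Phi(0,\bx)=I$. Differentiating $S_{t+s}\bx=S_tS_s\bx$ in $\bx$, and in $s$ at $s=0$, gives
\begin{equation}\label{cocycle}
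\Phi(t+s,\bx)=\Phi(t,S_s\bx)\Phi(s,\bx),\qquad \Phi(t,\bx)\bff(\bx)=\bff(S_t\bx).
\end{equation}

At points where $\bff\ne\bnull$, let
$$P_\bx=I-\frac{\bff(\bx)\bff(\bx)^\top}{\|\bff(\bx)\|^2}$$
be the orthogonal projection onto $\bff(\bx)^\perp$. For a $C^1$ function $M$ with values in $\Sym$, the operator of \cite{source} is
\begin{equation}\label{LM}
LM=M'+D\bff^\top M+M\,D\bff-\frac{M\bff\bff^\top H+H\bff\bff^\top M}{\|\bff\|^2},
\end{equation}
where $H=D\bff+D\bff^\top$ and $M'(\bx)=\frac{d}{dt}M(S_t\bx)|_{t=0}$. For $M=\bff\bff^\top$ the first three terms add up to $H\bff\bff^\top+\bff\bff^\top H$, because $\bff'=D\bff\,\bff$. The fraction has the same value, so
\begin{equation}\label{Lff}
L(\bff\bff^\top)=0.
\end{equation}

Let $K$ be a compact set without equilibria. A positive definite $M$ is a \emph{contraction metric} on $K$ if there is a $\nu>0$ with
$$\bv^\top LM(\bx)\bv\le-2\nu\,\bv^\top M(\bx)\bv\qquad\text{for all }\bx\in K\text{ and }\bv\perp\bff(\bx).$$
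Suppose that $M$ is positive definite and solves $LM(\bx)=-P_\bx^\top B(\bx)P_\bx$ with $B$ continuous and positive definite. Then the left-hand side equals $-\bv^\top B(\bx)\bv$, and such a $\nu$ exists by compactness. Hence the solution constructed in the next section is a contraction metric on each compact subset of its domain. The dynamical consequences are described in \cite[Theorem 2.1]{source}; we do not use them.

\section{Existence}
\label{ex}

Let $\Omega$ be a periodic orbit with minimal period $T_0$, and fix $\bp\in\Omega$. As in \cite{source}, we use exponential stability of $\Omega$ in the following form: $1$ is an algebraically simple eigenvalue of $\Phi(T_0,\bp)$, and all other eigenvalues have modulus less than $1$.

The basin of attraction $A(\Omega)=\{\bx:\dist(S_t\bx,\Omega)\to0\text{ as }t\to\infty\}$ is then open, positively invariant and free of equilibria. The $\omega$-limit set of any $\bx\in A(\Omega)$ is a non-empty invariant subset of $\Omega$, and so equals $\Omega$. Thus \emph{every trajectory in $A(\Omega)$ enters every neighborhood of $\bp$}.

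\begin{theorem}[Giesl]\label{main}
Let $\Omega$ be an exponentially stable periodic orbit of $\dot\bx=\bff(\bx)$, where $\bff\in C^\sigma(\R^n,\R^n)$ and $\sigma\ge2$. Suppose that $B\in C^{\sigma-1}(A(\Omega),\Sym)$ is positive definite at every point, and put $C(\bx)=P_\bx^\top B(\bx)P_\bx$. Let $\bx_0\in A(\Omega)$ and $c_0>0$. Then
\begin{equation}\label{formula}
M(\bx)=\int_0^\infty\Phi(t,\bx)^\top C(S_t\bx)\Phi(t,\bx)\,dt+c_0\,\bff(\bx)\bff(\bx)^\top
\end{equation}
defines a function $M\in C^{\sigma-1}(A(\Omega),\Sym)$ which is positive definite at every point and satisfies
\begin{align}
LM(\bx)&=-C(\bx)\qquad\text{for all }\bx\in A(\Omega),\label{PDE}\\
\bff(\bx_0)^\top M(\bx_0)\bff(\bx_0)&=c_0\|\bff(\bx_0)\|^4.\label{initial}
\end{align}
\end{theorem}

\begin{proof}
Write $Q(t,\bx)$ for the integrand in \eqref{formula} and $M_1(\bx)$ for the integral. The function $Q$ is $C^{\sigma-1}$, symmetric and positive semidefinite. By \eqref{cocycle} and $C\bff=\bnull$,
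\begin{align}
Q(t,\bx)\bff(\bx)&=\bnull,\label{Qf}\\
Q(s+t,\bx)&=\Phi(s,\bx)^\top Q(t,S_s\bx)\Phi(s,\bx).\label{Qshift}
\end{align}
Step 1 constructs the contraction. Steps 2 and 3 show that $M_1$ exists and is $C^{\sigma-1}$, first near $\bp$ and then everywhere. Steps 4 and 5 verify the remaining claims.

\step{Step 1: A contraction near $\bp$}

The matrices $\Phi(mT_0,\bp)=\Phi(T_0,\bp)^m$ converge, as $m\to\infty$, to the spectral projection for the eigenvalue $1$. Its range is $\R\bff(\bp)$, which is the kernel of $P_\bp$. We can therefore fix a positive integer multiple $T$ of $T_0$ such that
\begin{equation}\label{half}
\|P_\bp\Phi(T,\bp)\|<\tfrac12.
\end{equation}
For $\bx$ near $\bp$ define
$$\tau(\bx)=T-\frac{\bff(\bp)^\top\Phi(T,\bp)(\bx-\bp)}{\|\bff(\bp)\|^2},\qquad R(\bx)=S_{\tau(\bx)}\bx.$$
The map $R$ is $C^\sigma$, it fixes $\bp$, and
$$DR(\bp)=\Phi(T,\bp)+\bff(\bp)D\tau(\bp)=P_\bp\Phi(T,\bp).$$
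Choose an open ball $U$ centered at $\bp$ such that $\overline U\subset A(\Omega)$ and such that $\tau\ge T/2$ and $\|DR\|\le\frac12$ on $\overline U$. The mean value inequality gives $R(U)\subset U$, and for $\bx\in U$ the iterates of $R$ satisfy
\begin{equation}\label{iterates}
R^m(\bx)\to\bp\quad(m\to\infty),\qquad\|D(R^m)(\bx)\|\le2^{-m}.
\end{equation}
Moreover, $R^m(\bx)=S_{\tau_m(\bx)}\bx$, where $\tau_m=\sum_{i=0}^{m-1}\tau\circ R^i\ge mT/2$. Differentiating this identity yields
\begin{equation}\label{key}
D(R^m)(\bx)=\Phi(\tau_m(\bx),\bx)+\bff(R^m(\bx))\,D\tau_m(\bx).
\end{equation}

\step{Step 2: $M_1$ is $C^{\sigma-1}$ on $U$}

We cut the integral at the times $\tau_m$. For $\bx\in U$ and $m\ge0$ let
$$G_m(\bx)=\int_{\tau_m(\bx)}^{\tau_{m+1}(\bx)}Q(t,\bx)\,dt.$$
The first piece $G_0(\bx)=\tau(\bx)\int_0^1Q(s\tau(\bx),\bx)\,ds$ is $C^{\sigma-1}$ on a neighborhood of $\overline U$. Since $\tau_{m+1}=\tau+\tau_m\circ R$, equation \eqref{Qshift} with $s=\tau(\bx)$ gives
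$$G_{m+1}(\bx)=\Phi(\tau(\bx),\bx)^\top G_m(R(\bx))\,\Phi(\tau(\bx),\bx).$$
Now $G_m$ is symmetric, and $G_m\bff=\bnull$ by \eqref{Qf}. By the case $m=1$ of \eqref{key}, we may thus replace $\Phi(\tau(\bx),\bx)$ by $DR(\bx)$:
\begin{equation}\label{recursion}
G_{m+1}=DR^\top\,(G_m\circ R)\,DR.
\end{equation}

\begin{lemma}\label{series}
Let $R\in C^{k+1}(U,U)$ and $G_0\in C^k(U,\Sym)$ be bounded together with their derivatives up to order $k+1$ and $k$, respectively, and let $\|DR\|\le\frac12$. Define $G_m$ by \eqref{recursion}. Then $\sum_mD^jG_m$ converges uniformly on $U$ for $0\le j\le k$. In particular, $\sum_mG_m\in C^k(U,\Sym)$.
\end{lemma}

\begin{proof}
Differentiate \eqref{recursion} in the directions of unit vectors $\bu_1,\dots,\bu_j$, using the product and chain rules. A derivative of $G_m$ of order $j$ arises only if every differentiation falls on $G_m$, and the resulting term is
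$$DR^\top\Big((D^jG_m\circ R)[DR\,\bu_1,\dots,DR\,\bu_j]\Big)DR.$$
Each of the other terms is linear in some $D^iG_m\circ R$ with $i<j$, and its remaining factors are derivatives of $R$ of order at most $j+1$. The number and form of these terms do not depend on $m$. Writing $|G|_j=\sup_U\|D^jG\|$, we obtain
$$|G_{m+1}|_j\le\tfrac14|G_m|_j+c\sum_{i<j}|G_m|_i,\qquad 0\le j\le k,$$
with a constant $c$ independent of $m$. In particular, all $|G_m|_j$ are finite. Summing over $m<N$ and absorbing the first term on the right gives
$$\tfrac34\sum_{m=0}^N|G_m|_j\le|G_0|_j+c\sum_{i<j}\sum_{m=0}^N|G_m|_i\qquad\text{for all }N.$$
For $j=0$ the double sum is empty. Induction on $j$ now shows that $\sum_m|G_m|_j<\infty$ for $j=0,\dots,k$.
\end{proof}

We apply the lemma with $k=\sigma-1$. Since $Q$ is positive semidefinite and $\tau_m\to\infty$,
$$\int_0^\infty\|Q(t,\bx)\|\,dt\le\int_0^\infty\tr Q(t,\bx)\,dt=\sum_m\tr G_m(\bx)<\infty\qquad\text{for }\bx\in U.$$
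So the integral converges absolutely on $U$, and $M_1=\sum_mG_m$ is $C^{\sigma-1}$ there.

\step{Step 3: $M_1$ is $C^{\sigma-1}$ on $A(\Omega)$}

Let $\bx\in A(\Omega)$ and $s\ge0$. By \eqref{Qshift}, the integral converges at $\bx$ whenever it converges at $S_s\bx$, and then
\begin{equation}\label{shift}
M_1(\bx)=\int_0^sQ(t,\bx)\,dt+\Phi(s,\bx)^\top M_1(S_s\bx)\Phi(s,\bx).
\end{equation}
Given $\bx$, choose $s$ with $S_s\bx\in U$. The same $s$ works on a neighborhood of $\bx$, and there the right-hand side is $C^{\sigma-1}$ by Step 2. Hence $M_1\in C^{\sigma-1}(A(\Omega),\Sym)$, and \eqref{shift} holds for all $\bx\in A(\Omega)$ and $s\ge0$.

\step{Step 4: $M$ satisfies \eqref{PDE} and \eqref{initial}}

As $M_1$ is $C^1$, we may differentiate \eqref{shift} in $s$ at $s=0$, which gives
$$0=C+M_1'+D\bff^\top M_1+M_1D\bff.$$
By \eqref{Qf} we have $M_1\bff=\bnull$, so the fraction in \eqref{LM} vanishes for $M_1$. Thus $LM_1=-C$, and \eqref{PDE} follows from \eqref{Lff}. From $M_1\bff=\bnull$ we also get $\bff^\top M\bff=c_0\|\bff\|^4$ at every point, which includes \eqref{initial}.

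\step{Step 5: Positive definiteness}

Both terms in
$$\bv^\top M(\bx)\bv=\int_0^\infty\bv^\top Q(t,\bx)\bv\,dt+c_0\,(\bff(\bx)^\top\bv)^2$$
are non-negative. Suppose that their sum is zero. Then $\bff(\bx)^\top\bv=0$, so $P_\bx\bv=\bv$. The integrand is continuous and non-negative, so it vanishes at $t=0$, where it equals $\bv^\top B(\bx)\bv$. Hence $\bv=\bnull$.
\end{proof}

\section{Uniqueness}
\label{uni}

We keep the hypotheses and notation of Section \ref{ex}. With $\br=H\bff/\|\bff\|^2$ and $F=D\bff-\bff\br^\top$, the operator \eqref{LM} reads
\begin{equation}\label{LF}
LW=W'+F^\top W+WF.
\end{equation}

\begin{lemma}\label{transport}
Let $\bx\in A(\Omega)$ and $\bv\in\R^n$, and let $\by(t)$, $t\ge0$, solve
\begin{equation}\label{modified}
\dot\by=F(S_t\bx)\by,\qquad\by(0)=\bv.
\end{equation}
\begin{enumerate}
\item[(i)] If $W\in C^1(A(\Omega),\Sym)$ and $LW=0$, then $\by(t)^\top W(S_t\bx)\by(t)$ is constant.
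\item[(ii)] $P_{S_t\bx}\by(t)=P_{S_t\bx}\Phi(t,\bx)\bv$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{LF}, the derivative of the function in (i) is $\by^\top LW(S_t\bx)\by=0$. For (ii), put $g(s)=\br(S_s\bx)^\top\by(s)$. Variation of constants and \eqref{cocycle} give
$$\Phi(t,\bx)\bv-\by(t)=\int_0^t\Phi(t-s,S_s\bx)\bff(S_s\bx)\,g(s)\,ds=\bff(S_t\bx)\int_0^tg(s)\,ds,$$
and $P_{S_t\bx}$ annihilates the right-hand side.
\end{proof}

\begin{theorem}[Giesl]\label{unique}
The function \eqref{formula} is the only $M\in C^1(A(\Omega),\Sym)$ that satisfies \eqref{PDE} and \eqref{initial}.
\end{theorem}

\begin{proof}
Let $W$ be the difference of two solutions. Choose $\gamma\in\R$ such that $Z=W-\gamma\bff\bff^\top$ satisfies $\bff(\bp)^\top Z(\bp)\bff(\bp)=0$. By \eqref{Lff} we have $LZ=0$. We claim that $Z=0$.

First let $\bx\in U$ and $\bv\in\R^n$. Put $\bp_m=R^m(\bx)$ and $\by_m=\by(\tau_m(\bx))$, with $\by$ as in \eqref{modified}, and decompose
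$$\by_m=P_{\bp_m}\by_m+a_m\bff(\bp_m),\qquad a_m=\frac{\bff(\bp_m)^\top\by_m}{\|\bff(\bp_m)\|^2}.$$
Lemma \ref{transport}(ii), \eqref{key} and \eqref{iterates} show that
$$P_{\bp_m}\by_m=P_{\bp_m}D(R^m)(\bx)\bv\to\bnull.$$
Lemma \ref{transport}(i), applied to $\bff\bff^\top$, shows that $|\bff(\bp_m)^\top\by_m|$ does not depend on $m$. Since $\bp_m\to\bp$, the sequence $a_m$ is bounded. Applying Lemma \ref{transport}(i) to $Z$, we find
$$\bv^\top Z(\bx)\bv=\by_m^\top Z(\bp_m)\by_m=a_m^2\,\bff(\bp_m)^\top Z(\bp_m)\bff(\bp_m)+o(1)\to0$$
as $m\to\infty$, by the choice of $\gamma$. As $Z$ is symmetric, it vanishes on $U$.

Now let $\bx\in A(\Omega)$. By \eqref{LF}, the function $t\mapsto Z(S_t\bx)$ solves a homogeneous linear ODE. It vanishes when the trajectory is in $U$, hence also at $t=0$. This proves the claim.

Thus $W=\gamma\bff\bff^\top$. By \eqref{initial} we have $0=\bff(\bx_0)^\top W(\bx_0)\bff(\bx_0)=\gamma\|\bff(\bx_0)\|^4$, so $W=0$.
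\end{proof}

\section{Conclusions}
\label{con}

Theorems \ref{main} and \ref{unique} recover Theorems 3.1 and 4.2 of \cite{source} in full: existence on the whole basin of attraction, the integral formula, regularity $C^{\sigma-1}$ for every $\sigma\ge2$, positive definiteness and uniqueness.

The only quantitative information about $\Omega$ that enters the proof is the inequality \eqref{half} for one matrix at one point. The neutral direction $\bff$ is removed by the choice of $\tau$, so no trajectory has to be compared with the periodic one, and no bounds on the derivatives of $S_t$ for large $t$ are needed. The explicit decay rates in the auxiliary lemmas of \cite{source} are not part of the two theorems, and we have not derived them.

\end{document}
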